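\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}

\title{Adams-Moser-Trudinger inequalities on arbitrary open sets:\\ the optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{rmk}[trm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dfc}{def}

\begin{document}
\maketitle

\begin{abstract}
We determine all open sets $\Omega\subset\R^n$ and all weights $V\ge0$ for which the Adams-Moser-Trudinger inequality of order $\frac np$ holds with its sharp exponent $\alpha$. There is a function $m_\Omega$, generalizing the square of the conformal radius of a planar domain, such that
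$$\sup_{u\in C^\infty_c(\Omega),\ \|(-\Delta)^{\frac n{2p}}u\|_{L^p(\R^n)}\le1}\int_{\{|u|\ge1\}}e^{\alpha|u|^{\frac p{p-1}}}V\,dx\ \asymp\ \|Vm_\Omega\|_{L^\infty(\Omega)},$$
with constants depending only on $n$ and $p\in(1,\infty)$. Nothing is assumed about $\Omega$, and the operators of Moser and Adams are covered as well.

For $V=1$ it follows that, in every integer or fractional order, the sharp inequality is equivalent to the Poincar\'e inequality. This answers a question of Martinazzi on domains of infinite measure. We also extend the theorem of Mancini and Sandeep on conformal discs to all open sets in all dimensions.
\end{abstract}

\section{Introduction}

Let $n\ge1$, $p\in(1,\infty)$, $q:=\frac p{p-1}$ and $s:=\frac np$. We write $\D$ for the operator $(-\Delta)^{\frac s2}$. If $s$ is an odd integer, $\D$ may also stand for $\nabla(-\Delta)^{\frac{s-1}2}$. Every $u\in C^\infty_c(\R^n)$ satisfies $u=\mathcal K*\D u$, where in the two cases
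$$\mathcal K(y)=\frac{\Gamma(\frac{n-s}2)}{2^s\pi^{n/2}\Gamma(\frac s2)}\,\frac1{|y|^{n-s}}\qquad\text{and}\qquad \mathcal K(y)=\frac{\Gamma(\frac{n-s+1}2)}{2^s\pi^{n/2}\Gamma(\frac{s+1}2)}\,\frac y{|y|^{n-s+1}}.$$
For a non-empty open set $\Omega\subset\R^n$ put
$$\A(\Omega):=\{u\in C^\infty_c(\Omega):\|\D u\|_{L^p(\R^n)}\le1\},\qquad \alpha:=\frac n{\omega_{n-1}}|\mathcal K(e_1)|^{-q},$$
with $\omega_{n-1}=|S^{n-1}|$. The inequality
\begin{equation}\label{adams}
\sup_{u\in\A(\Omega)}\int_\Omega e^{\alpha|u|^q}dx\le C|\Omega|
\end{equation}
is due to Moser \cite{mos} for $\D=\nabla$ and to Adams \cite{ada} for the differential operators of higher order. For fractional orders it is contained in a theorem of Martinazzi \cite{mar}. In all cases it fails if $\alpha$ is increased.

Inequality \eqref{adams} sees $\Omega$ only through its volume. It says nothing when $|\Omega|=\infty$, and it misses the gain that comes from $u$ vanishing at the boundary. Mancini and Sandeep \cite{MS} found the exact size of this gain in the unit disc: Moser's inequality holds for a conformal metric precisely when the metric is bounded by a multiple of the hyperbolic one. Battaglia and Mancini \cite{BM} showed that the unweighted first order inequality is equivalent to the Poincar\'e inequality. Martinazzi \cite[Section 4]{mar} asked whether results of the latter type hold in fractional order.

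We solve the weighted problem for every order and every open set. Denote by $u_B$ the average of $u$ over a ball $B\subset\R^n$, and define
\begin{equation}\label{defm}
R(B):=\sup_{u\in\A(\Omega)}\alpha|u_B|^q,\qquad m_\Omega(x):=\liminf_{\ve\to0}|B_\ve|\,e^{R(B_\ve(x))}\quad(x\in\Omega).
\end{equation}
The function $m_\Omega$ scales like a volume and may be infinite. For $n=p=2$ and a domain with a Green function, $R(B)$ is $4\pi$ times the average of that function over $B\times B$. Hence $m_\Omega=\pi\sqrt e\,h_\Omega^2$, where $h_\Omega$ is the harmonic radius \cite{BF}, which for simply connected domains is the conformal radius. We use the convention $0\cdot\infty=0$.

\begin{trm}\label{main}
For every $t_0>0$ there is $C=C(n,p,t_0)$ such that for every open set $\Omega\subset\R^n$ and every measurable $V:\Omega\to[0,\infty)$
\begin{equation}\label{maineq}
\frac1C\|Vm_\Omega\|_{L^\infty(\Omega)}\le\sup_{u\in\A(\Omega)}\int_{\{|u|\ge t_0\}}e^{\alpha|u|^q}\,V\,dx\le C\|Vm_\Omega\|_{L^\infty(\Omega)}.
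\end{equation}
\end{trm}

Thus each open set has a largest admissible weight, up to a constant factor, and this weight is $1/m_\Omega$. We shall see that $m_\Omega\le C|\Omega|$, so that \eqref{maineq} implies \eqref{adams}. On convex sets and on bounded Lipschitz domains $m_\Omega$ is comparable to $\dist(\cdot,\partial\Omega)^n$.

On sets of infinite measure one usually subtracts a Taylor polynomial from the exponential, instead of discarding the small values of $u$. Set
$$\Phi(t):=\sum_{j\in\mathbb N,\ j\ge p-1}\frac{t^j}{j!},\qquad \lambda_1(\Omega):=\inf_{0\ne u\in C^\infty_c(\Omega)}\frac{\|\D u\|^p_{L^p(\R^n)}}{\|u\|_{L^p(\Omega)}^p}.$$
The next theorem answers the question of \cite{mar}. It also identifies the quantity that replaces $|\Omega|$ in \eqref{adams}.

\begin{trm}\label{poinc}
For every open set $\Omega\subset\R^n$ the three quantities
$$\sup_{u\in\A(\Omega)}\int_\Omega\Phi(\alpha|u|^q)\,dx,\qquad\frac1{\lambda_1(\Omega)},\qquad\|m_\Omega\|_{L^\infty(\Omega)}$$
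are comparable, with constants depending only on $n$ and $p$. If $\lambda_1(\Omega)=0$, the supremum remains infinite when $\alpha$ is replaced by any positive number.
\end{trm}

For Moser's inequality the same functional can be used with every weight.

\begin{trm}\label{moser}
Let $n\ge2$, $p=n$ and $\D=\nabla$. For every open set $\Omega\subset\R^n$
\begin{equation}\label{hardy}
\int_\Omega\frac{|u|^n}{m_\Omega}\,dx\le C(n)\int_\Omega|\nabla u|^ndx,\qquad u\in C^\infty_c(\Omega).
\end{equation}
Consequently $\sup_{u\in\A(\Omega)}\int_\Omega\Phi(\alpha|u|^q)V\,dx$ is comparable to $\|Vm_\Omega\|_{L^\infty(\Omega)}$ for all $V\ge0$, with constants depending only on $n$.
\end{trm}

In particular $\int_\Omega(e^{4\pi u^2}-1)h_\Omega^{-2}dx$ is bounded by an absolute constant on every planar domain, whatever its topology, when $\|\nabla u\|_{L^2}\le1$. The analog of \eqref{hardy} can fail in higher order (Remark \ref{counter}), which is the reason for the form of Theorem \ref{main}.

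\medskip

The lower bound in \eqref{maineq} comes from concentrating at a point. The role of the harmonic radius in such concentration goes back to Flucher \cite{flu}. The real task is the upper bound. The weight $1/m_\Omega$ is defined implicitly, it need not be integrable, and it reacts to parts of the complement of Hausdorff dimension zero. In general there is no maximum principle and no linear Green function that computes it.

We therefore use $u$ itself to build test functions. The only property of the boundary condition that we need is that a product $u\psi$ vanishes wherever $u$ does. Taking for $\psi$ a truncated logarithm gives $m_\Omega(x)\ge c\rho^ne^{\alpha|u(x)|^q}$, where $\rho$ is the scale below which $u$ is regular at $x$. This bound alone is not integrable. It improves on most of a ball $B$ if the \emph{deficit} $R(B)-\alpha|u_B|^q$ is large. The central step is to show that the number of relevant balls with deficit at most $\lambda$ grows only polynomially in $\lambda$ (Proposition \ref{count}).

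Sorting by deficit is modelled on the one-dimensional lemma of Garsia and Adams \cite{ada}. Lemma \ref{cacc} is an analog of an estimate of Greco, Iwaniec and Sbordone \cite{GIS}, and uses the holomorphic family of \cite{IS}. Lemma \ref{prod} is a three-term commutator estimate of the kind developed by Da Lio, Rivi\`ere and Schikorra \cite{DR,DS}.

\medskip

Besides \cite{MS,BM}, the closest earlier results are the following. Sharp inequalities on the ball with the hyperbolic volume were proven by Mancini, Sandeep and Tintarev \cite{MST} for the gradient, and by Karmakar and Sandeep \cite{KS} for $p=2$ and even $n$. Fontana and Morpurgo \cite{FM} obtained sharp inequalities on sets of infinite measure with sufficiently slow volume growth. For certain operators they also treated domains satisfying a Poincar\'e inequality, and there their work overlaps with Theorem \ref{poinc}. To our knowledge Theorems \ref{main} and \ref{moser} are new for general domains already in the plane. For the other two questions of \cite[Section 4]{mar} see Hyder \cite{hyd} and Le and Wei \cite{LW}.

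\medskip

Section \ref{sec:2} contains the proof of Theorem \ref{main}. In Section \ref{sec:3} we estimate $m_\Omega$ and deduce Theorems \ref{poinc} and \ref{moser}. Section \ref{sec:4} lists what remains open, and two technical lemmas are proven in the Appendix.

\section{Balls of small deficit and proof of Theorem \ref{main}}\label{sec:2}

\subsection{Notation and test functions}

Constants $C,c>0$ depend only on $n,p,t_0$ and on the parameters shown as subscripts. We write $\|\cdot\|_a$ for the norm of $L^a(\R^n)$ and $m$ for $m_\Omega$, extended by $0$ outside $\Omega$. Put $D:=\alpha^{-1/q}\D$ and $K:=\alpha^{1/q}\mathcal K$. After replacing $u$ by $\alpha^{1/q}u$ and renaming $t_0$, the exponent equals $1$ and the constraint is $\|Du\|_p\le1$. Moreover
$$u=K*Du,\qquad |K(y)|^q=\frac n{\omega_{n-1}|y|^n},\qquad D(K*k)=Pk.$$
Here $P$ is the identity in the scalar case, and the projection onto gradient fields in the vector case.

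Let $X$ be the space of bounded functions $v$ with compact support in $\Omega$ and $Dv\in L^p(\R^n)$. By mollification and Young's inequality,
\begin{equation}\label{test}
|v_B|\le R(B)^{1/q}\|Dv\|_p,\qquad R(B)\ge q\,v_B-(q-1)\|Dv\|_p^p\qquad\text{for }v\in X.
\end{equation}

Fix $b>0$ so small that
$$b<\min\{1,\tfrac s2,n-s\}\qquad\text{and}\qquad r:=\frac n{s+b}>p-1.$$
Then $1<r<p$. To a ball $B=B_\rho(x)$ we attach a probability measure and a family of norms,
$$d\mu_B:=w_B\,dy,\qquad w_B(y):=\frac{c_n\rho^n}{(\rho+|y-x|)^{2n}},\qquad\|f\|_{a,B}:=\|fw_B^{-1/p}\|_{L^a(\mu_B)}.$$
These norms increase with $a$, and $\|f\|_{p,B}=\|f\|_p$. For a second ball $B'=B_{\rho'}(x')$ set
$$d(B,B'):=\log\frac{(\rho+\rho'+|x-x'|)^2}{\rho\rho'}.$$
The triangle inequality gives
\begin{equation}\label{wcomp}
w_B\le e^{n\,d(B,B')}w_{B'}.
\end{equation}
The quantities $u_B$, $R(B)$, $\|Du\|_{a,B}$ and $d(B,B')$ do not change when the function, the domain and the balls are translated and dilated together. We shall use this to normalize one ball to $B_1=B_1(0)$.

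The next two lemmas are proven in the Appendix.

\begin{lemma}\label{osc}
Let $f\in L^p(\R^n)$ with $|K|*|f|$ bounded, $v=K*f$, $B=B_\rho(x)$ and $N\ge1$.
\begin{itemize}
\item[(a)] $(|v-v_B|^N)_B^{1/N}+\|v-v_B\|_{L^N(\mu_B)}\le CN^{1/q}\|f\|_p$.
\item[(b)] For every ball $B'$ we have $|v_B-v_{B'}|\le C\,d(B,B')^{1/q}\|f\|_p$, and for $\tau>\rho$
$$|v_B-v_{B_\tau(x)}|\le\int_{\rho<|y-x|<\tau}|K(x-y)||f(y)|\,dy+C\|f\|_p.$$
\item[(c)] If $r\le a<p$ and $\frac1N\ge\frac1a-\frac1p$, then $(|v-v_B|^N)_B^{1/N}\le C_a\|f\|_{a,B}$.
\item[(d)] $(|v-v_B|^p)_B^{1/p}\le C\sum_{j\ge1}2^{-j}\|f\|_{L^p(2^jB)}$.
\item[(e)] If $\rho=1$, then $(|v-v_B|)_B\le C(\|f\|_{L^1(B)}+\|f\|_{L^p(\R^n\setminus B)})$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{prod}
Let $u\in C^\infty_c(\R^n)$, let $k\in L^p(\R^n)$ with $|K|*|k|$ bounded, and $\psi=K*k$. Then
$$D(u\psi)=\psi\,Du+u\,Pk+H,$$
where $\||y|^{-\beta}H\|_p\le C_\beta\||y|^{-\beta}Du\|_p\|k\|_{L^{p,\infty}}$ for $0\le\beta<b$. In particular $u\psi\in X$ if $u\in C^\infty_c(\Omega)$.
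\end{lemma}

By (a) and (b), either $R\equiv\infty$, or $R$ is a finite continuous function of center and radius. Hence $m$ is a Borel function. Until the end of Section \ref{sec:low} we assume that $R$ is finite.

For $0<\rho_1<\rho_2$ define
$$g_{\rho_1,\rho_2}(y):=|K(-y)|^{q-2}K(-y)\one_{\{\rho_1<|y|<\rho_2\}},\qquad\phi_{\rho_1,\rho_2}:=K*g_{\rho_1,\rho_2}.$$
Radial vector fields are gradients, so $g=g_{\rho_1,\rho_2}$ satisfies $Pg=g$. Moreover
\begin{equation}\label{log}
|g(y)|\le\frac C{|y|^s},\qquad\|g\|_p^p=n\log\frac{\rho_2}{\rho_1},\qquad\phi_{\rho_1,\rho_2}(y)=n\log\frac{\rho_2+|y|}{\rho_1+|y|}+O(1).
\end{equation}
Indeed, in $\int K(y-z)\cdot g(z)\,dz$ the region $|z|<2|y|$ contributes $O(1)$. On the remaining region, replacing $K(y-z)$ by $K(-z)$ changes the integral by $O(1)$. The average of $\phi_{\rho_1,\rho_2}$ over $B_\rho(x)$ is given by the same formula, with $\rho+|x|$ in place of $|y|$.

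We also use the elementary inequality
\begin{equation}\label{taylor}
|\xi+\eta|^p\le|\xi|^p+p|\xi|^{p-2}\xi\cdot\eta+\delta|\xi|^{p-1}|\eta|+C_\delta|\eta|^p,\qquad\delta>0.
\end{equation}

\subsection{Counting the balls of small deficit}

Fix $u\in C^\infty_c(\Omega)$ such that $f:=Du$ satisfies $\|f\|_p\le1$, and write
$$\dfc(B):=R(B)-|u_B|^q\ge0.$$
The balls are not required to lie in $\Omega$. Let $J_0=J_0(n,p)$ be large, and for $J\ge J_0$ set
$$a_J:=p-\frac1J\ge\frac{r+p}2,\qquad\bar a_J:=\frac{a_J}{1-1/J}>p.$$
Then $\frac1p-\frac1{\bar a_J}$ is comparable to $\frac1J$. Since $\frac{p-1}{a_J}+\frac1{\bar a_J}=1$, we have for any functions $F$ and $k$
\begin{equation}\label{holder}
\int_{\R^n}|F|^{p-1}|k|\,dy\le\|F\|^{p-1}_{a_J,B}\|k\|_{\bar a_J,B}.
\end{equation}

\begin{lemma}\label{mult}
If $Pk=k$ and $\|k\|_{\bar a_J,B}\le J^{-1/q}$, then $\psi=K*k$ satisfies
$$\|\psi\|_\infty\le C,\qquad u\psi\in X,\qquad\|D(u\psi)-u_Bk\|_p\le C.$$
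\end{lemma}

\begin{proof}
Take $B=B_1$ and $\kappa:=\frac1p-\frac1{\bar a_J}$. The exponent $\ell$ conjugate to $\bar a_J$ satisfies $\frac1\ell=\frac1q+\kappa$. By H\"older's inequality and rearrangement,
$$|K|*|k|\le C\|k\|_{\bar a_J,B}\left(\int_{\R^n}\frac{dy}{|y|^{n-n\kappa\ell}(1+|y|)^{2n\kappa\ell}}\right)^{1/\ell}\le CJ^{-1/q}\kappa^{-\frac1q-\kappa}\le C.$$
By Lemma \ref{prod}, $D(u\psi)-u_Bk=\psi f+(u-u_B)k+H$, and the first and last terms are bounded in $L^p$. By Lemma \ref{osc}(a),
$\|(u-u_B)k\|_p\le\|u-u_B\|_{L^{1/\kappa}(\mu_B)}\|k\|_{\bar a_J,B}\le C$.
\end{proof}

The next lemma says that if $u$ is almost optimal for $B$, then it has little energy at scales close to that of $B$, however large $|u_B|$ is.

\begin{lemma}\label{cacc}
If $J\ge\max\{J_0,\dfc(B)\}$, then $|u_B|^q\|f\|^p_{a_J,B}\le CJ$.
\end{lemma}

\begin{proof}
Take $B=B_1$ and $t:=u_B\ge0$. Set
$$L:=t^q,\qquad F:=L^{1/p}f,\qquad a:=a_J,\qquad\mathcal N:=\|F\|_{a,B}.$$
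We must show that $\mathcal N^p\le CJ$. As $\mathcal N^p\le\|F\|_p^p\le L$, we can assume $L>J$.

We first construct $k$ with
\begin{equation}\label{kchoice}
Pk=k,\qquad\|k\|_{\bar a_J,B}\le J^{-1/q},\qquad\int_{\R^n}|F|^{p-2}F\cdot k\,dy\ge cJ^{-1/q}\mathcal N^{p-1}.
\end{equation}
For $\ell$ in a neighborhood of $p$ the functions $w_B^{1-\ell/p}$ are $A_\ell$ weights with uniform constants. Hence $\tilde Pg:=w_B^{-1/p}P(w_B^{1/p}g)$ is uniformly bounded on these $L^\ell(\mu_B)$, see \cite[Chapter V]{ste}. The function $h:=Fw_B^{-1/p}/\mathcal N$ has norm $1$ in $L^a(\mu_B)$, and $\tilde Ph=h$. Consider the holomorphic function
$$G(z):=\int_{\R^n}|h|^{a-2-z}h\cdot\tilde P(|h|^zh)\,d\mu_B.$$
By H\"older's inequality with exponent $\ell=a/(1+\mathrm{Re}\,z)$, we have $|G|\le C$ in a disc $\{|z|<c\}$. Since $G(0)=1$, we get $G(-1/J)\ge\frac12$ if $J_0$ is large. So \eqref{kchoice} holds for $k:=cJ^{-1/q}w_B^{1/p}\tilde P(|h|^{-1/J}h)$.

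Let $\psi=K*k$ and $v:=L^{1/p}u-Ju\psi/t\in X$. By Lemmas \ref{mult} and \ref{osc}(a),
$$v_B\ge L-CJ,\qquad\|Dv\|_p\le\|F-Jk\|_p+CJ/t.$$
Both terms in the last sum are at most $CL^{1/p}$, and $L^{(p-1)/p}=t$. Therefore $\|Dv\|_p^p\le\|F-Jk\|_p^p+CJ$. Now apply \eqref{taylor} with $\delta$ small, together with \eqref{holder}, \eqref{kchoice} and $\|Jk\|_p^p\le J$. This gives
$$\|Dv\|_p^p\le L-cJ^{1/p}\mathcal N^{p-1}+CJ.$$
By \eqref{test},
$$L+J\ge R(B)\ge L+cJ^{1/p}\mathcal N^{p-1}-CJ,$$
that is $\mathcal N^{p-1}\le CJ^{1/q}$.
\end{proof}

Two balls of small deficit on which $u$ is large must be close to each other.

\begin{lemma}\label{two}
There is $C_1=C_1(n,p)$ with the following property. Let $\lambda\ge1$, and let $B,B'$ have deficit at most $\lambda$ and satisfy $|u_{B'}|^q\ge|u_B|^q\ge C_1\lambda$. Then $d(B,B')\le5C_1\lambda$ and $|u_{B'}|\le C|u_B|$.
\end{lemma}

\begin{proof}
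The second claim follows from the first and Lemma \ref{osc}(b). Put $J:=C_1\lambda$, where $C_1\ge J_0$ is large. The constants below do not depend on $C_1$. Suppose that $B=B_1$, $B'=B_\rho(x)$ and $d(B,B')>5J$.

If $\rho+|x|\ge e^J$, let $\chi:=-\phi_{1,e^J}/(nJ)$. Otherwise $\rho\le e^{-J}$, and we let $\chi:=\phi_{e^{-J},1}(\cdot-x)/(nJ)$. In both cases \eqref{log} gives $\chi=K*k$ with $Pk=k$ and
$$\chi_{B'}-\chi_B\ge\tfrac12,\qquad\|k\|_p\le J^{-1/q},\qquad|k|w_B^{-1/p}\le e^{CJ}.$$
Interpolating the last two bounds, we find $\|k\|_{\bar a_J,B}\le CJ^{-1/q}$.

Set $t:=|u_B|$, $L:=t^q\ge J$, $F:=L^{1/p}f$ and $Z:=D(u\chi)/t$. By Lemma \ref{mult}, $Z$ differs from $\pm k$ by at most $C/t$ in $L^p$. With \eqref{holder}, Lemma \ref{cacc} and $\|F\|_p^{p-1}\le t$ we obtain
$$\int_{\R^n}|F|^{p-1}|Z|\,dy\le C,\qquad\|Z\|_p^p\le CJ^{1-p}.$$
Let $\sigma:=\eta J$ and $v^\pm:=u(1\pm\sigma\chi/L)$, so that $L^{1/p}Dv^\pm=F\pm\sigma Z$. By \eqref{taylor},
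\begin{equation}\label{second}
L\left(\|Dv^+\|_p^p+\|Dv^-\|_p^p-2\right)\le\sigma(C\delta+C_\delta\eta^{p-1})\le\frac\sigma8,
\end{equation}
where we fix first $\delta$ and then $\eta$ small, depending only on $n$ and $p$.

On the other hand $(u\chi)_{B'}=u_{B'}\chi_{B'}+O(1)$ by Lemma \ref{osc}(a), and $R(B')\le(1+\lambda/L)|u_{B'}|^q$. The first inequality in \eqref{test} yields
$$\|Dv^+\|_p^p\ge\Big(1+\frac\lambda L\Big)^{1-p}\Big(1+\frac\sigma L\Big(\chi_{B'}-\frac Ct\Big)\Big)^p\ge1+\frac{p\sigma}L\Big(\chi_{B'}-\frac Ct\Big)-\frac{C\lambda}L.$$
Testing $v^-$ on $B$ gives the same bound with $-\chi_B$ in place of $\chi_{B'}$. Since $t^q\ge C_1$ is large, the left-hand side of \eqref{second} is at least $\frac\sigma4-C\lambda$. Thus $\eta C_1\le C$, which is false for large $C_1$.
\end{proof}

We call $\lfloor\log_2\rho\rfloor$ the \emph{generation} of a ball of radius $\rho$. The next lemma deals with the balls on which $u$ is not large.

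\begin{lemma}\label{neck}
For $\lambda\ge1$, the balls with $|u_B|\ge t_0/2$ and $R(B)\le\lambda$ belong to at most $C\lambda^{2p-1}$ generations.
\end{lemma}

\begin{proof}
Let $J$ be a large integer, $\eta:=J^{1-p}$ and $d\nu:=|f|^pdy$. Call $j\in\mathbb Z$ exceptional if
$$(\nu\otimes\nu)\{(y,z):2^je^{-J}\le|y-z|\le2^{j+5}e^J\}>\eta^2.$$
Since $\nu(\R^n)\le1$, at most $CJ\eta^{-2}=CJ^{2p-1}$ integers are exceptional. We show that $R(B)\ge cJ$ whenever $t:=|u_B|\ge t_0/2$ and the generation of $B$ is not exceptional. The lemma follows by taking for $J$ a large multiple of $\lceil\lambda\rceil$.

Normalize $B=B_1$ and put $B^*:=B_{8e^J}$. There is $z\in B^*$ with
\begin{equation}\label{hole}
\nu\big(B^*\setminus B_{e^{-J}}(z)\big)\le\eta.
\end{equation}
This is obvious if $\nu(B^*)\le\eta$, and otherwise follows by averaging over $z\in B^*$ with respect to $\nu$. Define
$$\chi_1:=\frac{\phi_{1,e^J}}{nJ},\qquad\chi_2:=\frac{\phi_{e^{-J},1}(\cdot-z)}{nJ},\qquad\chi:=\chi_1-\zeta\chi_2=K*k,$$
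where $\zeta:=\chi_1(z)$ if $|z|\le2e^J$, and $\zeta:=0$ otherwise. By \eqref{log}, $|\chi|\le C$ everywhere, and $|\chi|\le C/J$ on $B_{e^{-J}}(z)$ and outside $B^*$. On $B$ we have $|\chi-1|\le CJ^{-1}\log(2+|y-z|^{-1})$. Using \eqref{hole} and Lemma \ref{osc}(a),
\begin{equation}\label{chibounds}
\|\chi f\|_p+\|k\|_p\le CJ^{-1/q},\qquad|(u\chi)_B|\ge t/2.
\end{equation}

It remains to bound $uk$. We have $\|uk\|_p^p\le CJ^{-p}\sum_{B'}(|u|^p)_{B'}$. Here $B'$ runs over the balls $B_{e^i}$, $1\le i\le J$, and, if $\zeta\ne0$, also over $B_{e^{-i}}(z)$, $0\le i<J$. We claim that $|u_{B'}-u_B|\le C$ for all of them.

For $1\le\tau\le3e^J$, H\"older's inequality and \eqref{hole} give
$$\int_{1<|y|<\tau}|K||f|\,dy\le CJ^{1/q}\eta^{1/p}+C\le C.$$
So $|u_{B_\tau}-u_B|\le C$ by Lemma \ref{osc}(b). If $|z|\le2e^J$, the annulus $e^{-i}<|y-z|<1+|z|$ is contained in the set in \eqref{hole}. Hence in the same way $|u_{B_{e^{-i}}(z)}-u_{B_{1+|z|}(z)}|\le C$. Since $d(B_{1+|z|}(z),B_{1+|z|})\le C$, the claim follows.

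Thus $\|uk\|_p\le CtJ^{-1/q}$. By Lemma \ref{prod} and \eqref{chibounds}, $\|D(u\chi)\|_p\le CtJ^{-1/q}$, and \eqref{test} gives $R(B)\ge cJ$.
\end{proof}

A family of balls is \emph{separated} if any two of its members of the same generation $j$ have centers at distance at least $2^j$.

\begin{prop}\label{count}
There is $M=M(n,p)\ge1$ with the following property. Let $\lambda\ge1$ and $0<\theta\le1$. A separated family of balls satisfying
$$|u_B|\ge\frac{t_0}2,\qquad\dfc(B)\le\lambda,\qquad\|f\|_{L^p(B)}+|u_B|^{q-1}\|f\|_{r,B}\ge\theta$$
has at most $C(\lambda/\theta)^M$ members.
\end{prop}

\begin{proof}
Call a member \emph{low} if $|u_B|^q<C_1\lambda$, and \emph{high} otherwise. The low balls occupy at most $C\lambda^{2p-1}$ generations by Lemma \ref{neck}. The high balls occupy at most $C\lambda$ generations by Lemma \ref{two}. So it suffices to count the balls of one type in one generation.

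By bounded overlap, at most $C\theta^{-p}$ of these satisfy $\|f\|_{L^p(B)}\ge\theta/2$. The others satisfy $|u_B|^{q-1}\|f\|_{r,B}\ge\theta/2$. We claim that there are $a\in[\frac{r+p}2,p]$ and one function $G$ such that, for all of them,
$$|u_B|^{q-1}|f|\,w_B^{\frac1a-\frac1p}\le G,\qquad\|G\|_a\le C\lambda^{1/p}.$$
For low balls take $a=p$ and $G=(C_1\lambda)^{1/p}|f|$. For high balls pick one of them, $B_0$, and take $a=a_J$ with $J=J_0\lambda$, and $G=C|u_{B_0}|^{q-1}|f|w_{B_0}^{1/a-1/p}$. Then the first inequality follows from Lemma \ref{two} and \eqref{wcomp}, because $\frac1a-\frac1p\le\frac C\lambda$. The second one is Lemma \ref{cacc}.

For $\kappa\ge1$ we have $\mu_B(\R^n\setminus\kappa B)\le C\kappa^{-n}$. H\"older's inequality with respect to $\mu_B$ gives
$$\frac\theta2\le\|G\|_{L^a(\kappa B)}+C\kappa^{-n(\frac1r-\frac1a)}\lambda^{1/p}.$$
Choose $\kappa=(C\lambda/\theta)^{M'}$, with $M'=M'(n,p)$, so that the last term is at most $\theta/4$. The balls $\kappa B$ overlap at most $C\kappa^n$ times, so their number is at most $C\kappa^n\lambda\theta^{-p}$.
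\end{proof}

\subsection{Lower bounds for $m$}\label{sec:low}

\begin{lemma}\label{point}
Let $0<\gamma<b$, $u\in C^\infty_c(\Omega)$, $f=Du$, $\|f\|_p\le1$ and $t:=|u(x)|\ge t_0$. Assume that
\begin{equation}\label{regular}
\|f\|_{L^p(B_\tau(x))}+t^{q-1}\tau^{-b}\|f\|_{L^r(B_\tau(x))}\le(\tau/\rho)^\gamma\qquad\text{for }0<\tau\le\rho.
\end{equation}
Then $m(x)\ge c_\gamma\rho^ne^{t^q}$.
\end{lemma}

\begin{proof}
Here the constants may depend on $\gamma$. Take $x=0$, $\rho=1$ and $u(0)=t$, and put $L:=t^q$, $F:=L^{1/p}f$. Then $\|f\|_{L^p(B_\tau)}\le\tau^\gamma$ for all $\tau>0$. Summing Lemma \ref{osc}(d) over dyadic radii we get
\begin{equation}\label{campanato}
(|u-t|^p)^{1/p}_{B_\tau}\le C\tau^\gamma.
\end{equation}
For small $\ve$ let $g:=g_{\ve,1}$, $\phi:=\phi_{\ve,1}$, $T:=n\log\frac1\ve$ and $v:=L^{1/p}u+u\phi/t\in X$. Since $u$ is Lipschitz, \eqref{log} shows that
\begin{equation}\label{value}
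v_{B_\ve}\ge L+T-C-o(1)\qquad\text{as }\ve\to0.
\end{equation}

By Lemma \ref{prod},
$$Dv=F+g+h,\qquad th=(u-t)g+\phi f+H.$$
We have $|g|\le C|y|^{-s}\one_{B_1}$, $|\phi|\le C\log(2+|y|^{-1})$ and $\|g\|_{L^{p,\infty}}\le C$. With \eqref{campanato} and the bound on $f$ this gives, uniformly in $\ve$,
$$\|h\|_p+\||y|^{-\gamma/2}h\|_p\le C/t.$$
Hence $W:=F+h$ satisfies
$$\|W\|_p^p\le L\Big(1+\frac CL\Big)^p\le L+C,\qquad\tau^{-b}\|W\|_{L^r(B_\tau)}\le C\tau^{\gamma/2}\quad\text{for }\tau\le1.$$
For $\ell\in\{1,p-1\}$ we have $\ell<r$, so by H\"older's inequality
$$\int_{B_\tau\setminus B_{\tau/2}}|W|^\ell|g|^{p-\ell}dy\le C\big(\tau^{-b}\|W\|_{L^r(B_\tau)}\big)^\ell.$$
This is summable over $\tau=2^{-j}$, $j\ge0$. Therefore
$$\|Dv\|_p^p\le\|W\|_p^p+\|g\|_p^p+C\int_{B_1}\big(|W|^{p-1}|g|+|W||g|^{p-1}\big)dy\le L+T+C.$$
With \eqref{test} and \eqref{value} we conclude that $R(B_\ve)\ge L+T-C-o(1)$.
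\end{proof}

\begin{lemma}\label{most}
Let $N\ge1$, let $B$ be a ball and $1\le\lambda\le R(B)$. There are $v\in C^\infty_c(\Omega)$ with $\|Dv\|_p\le1$ and a set $Z\subset B$ with $|Z|\le C_N\lambda^{-N}|B|$ such that
$$|v|^q\ge R(B)-\frac\lambda2\qquad\text{and}\qquad m\ge|B|\,e^{R(B)-\lambda/2}\qquad\text{on }B\setminus Z.$$
\end{lemma}

\begin{proof}
We can assume that $B=B_1$ and that $\lambda$ is large in terms of $N$, since otherwise $Z=B$ will do. Choose $v$ with $\|Dv\|_p\le1$, $v_B>0$ and $L:=v_B^q\ge R(B)-1$. Put $U:=L^{1/p}v$ and $F:=DU$, so that $U_B=L$. Apply Lemma \ref{cacc} to $v$, with $J$ large in terms of $N$, and then Lemma \ref{osc}(c). This gives
$$\|F\|_{L^r(B_2)}+\|U-L\|_{L^N(B)}\le C_N.$$
Let $Z$ be the subset of $B$ where $|U-L|>\frac\lambda{8q}$, or where the Hardy-Littlewood maximal function of $|Dv|^p+|F|^r\one_{B_2}$ exceeds $\lambda^N$. Then $|Z|\le C_N\lambda^{-N}$.

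At $x\in B\setminus Z$ we have $v^q=L(U/L)^q\in[L-\frac\lambda8,2^qL]$. Moreover the left-hand side of \eqref{regular} for $v$ is at most $C\lambda^N\tau^s$ when $\tau\le1$. So Lemma \ref{point} applies with $\gamma=b/2$ and $\rho^s=c\lambda^{-N}$. It gives
$$m(x)\ge c\lambda^{-Np}e^{L-\lambda/8}\ge|B|e^{R(B)-\lambda/2}$$
for large $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{The upper bound.} Let $u\in C^\infty_c(\Omega)$, $f=Du$ and $\|f\|_p\le1$. It suffices to prove that
\begin{equation}\label{goal}
\int_{\{|u|\ge t_0\}}E\,dx\le C,\qquad E:=\frac{e^{|u|^q}}m.
\end{equation}
If $R\equiv\infty$, then $E=0$ in $\Omega$, so let $R$ be finite. With $M$ as in Proposition \ref{count}, fix $\gamma\in(0,b)$ such that $n/\gamma\ge2M+2$.

\medskip

\emph{Step 1: a ball for each point.} Let $t:=|u(x)|\ge t_0$, and set
$$\theta(\tau):=\|f\|_{L^p(B_\tau(x))}+t^{q-1}\|f\|_{r,B_\tau(x)}.$$
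This function is positive and continuous. It is $O(\tau^b)$ as $\tau\to0$. Indeed $\|f\|_{r,B_\tau(x)}\le C\tau^b\||y-x|^{-2b}f\|_r$, and the last norm is finite because $f\in L^1\cap L^\infty$ and $2br<n$. For a small constant $\delta\in(0,1)$, define $\rho$ by
$$\rho^{-\gamma}:=\max_{\tau>0}\ \tau^{-\gamma}\min\{1,\theta(\tau)/\delta\},$$
and let $\tau_x$ be a maximum point. Then $\tau_x\le\rho$, and by continuity
\begin{equation}\label{stop}
\theta(\tau)\le\delta(\tau/\rho)^\gamma\quad\text{for }\tau\le\rho,\qquad\theta_x:=\theta(\tau_x)=\delta(\tau_x/\rho)^\gamma.
\end{equation}
Put $B^x:=B_{\tau_x}(x)$. Let $B$ be any ball containing $x$ with radius in $[\tau_x/2,2\tau_x]$. Apply Lemma \ref{osc}(c) to the balls $2^{2-j}B^x$, $j\ge0$, and sum using \eqref{stop} and \eqref{wcomp}. We obtain $|u(x)-u_B|\le C\delta t^{1-q}$.

Now fix $\delta$ so small that this bound is at most $t/2$ for all $t\ge t_0$, and that \eqref{stop} implies \eqref{regular}. For every ball $B$ as above we then have
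\begin{equation}\label{pointbounds}
|u_B|\ge\frac t2,\qquad|u(x)|^q\le|u_B|^q+C,\qquad E(x)\le\frac C{\rho^n}\le\frac{C\theta_x^{n/\gamma}}{|B|},
\end{equation}
the last by Lemma \ref{point}. In particular $\|f\|_{L^p(B^x)}+|u_{B^x}|^{q-1}\|f\|_{r,B^x}\ge2^{1-q}\theta_x$.

\medskip

\emph{Step 2: covering.} For integers $i,l\ge0$ and $j\in\mathbb Z$, let $S_{ilj}$ consist of the points $x\in\{|u|\ge t_0\}$ with
$$2^{-i-1}<\theta_x\le2^{-i},\qquad2^l\le1+\dfc(B^x)<2^{l+1},\qquad2^j\le\tau_x<2^{j+1}.$$
Choose a maximal subset of $S_{ilj}$ with mutual distances at least $2^j$. Let $\mathcal B_{ilj}$ be the family of the corresponding balls $B^x$. It covers $S_{ilj}$. The family $\bigcup_j\mathcal B_{ilj}$ is separated, so by Proposition \ref{count} it has at most $C2^{(i+l)M}$ members.

\medskip

\emph{Step 3: summation.} Let $B\in\mathcal B_{ilj}$. By \eqref{pointbounds}, $S_{ilj}\cap B$ is contained in the measurable set
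$$A_B:=\{x\in B\cap\Omega:\ |u(x)|^q\le|u_B|^q+C,\ E(x)\le C2^{-2i(M+1)}|B|^{-1}\}.$$
We claim that
\begin{equation}\label{oneball}
\int_{A_B}E\,dx\le C2^{-(i+l)(M+1)}.
\end{equation}
This is clear for $l=0$. For $l\ge1$ apply Lemma \ref{most} with $\lambda=\dfc(B)\ge2^{l-1}$ and $N=M+1$. The integral over $A_B\cap Z$ is at most $C2^{-2i(M+1)}\lambda^{-N}$. On $A_B\setminus Z$ we have $E\le Ce^{-\lambda/2}|B|^{-1}$. The geometric mean of this and the bound defining $A_B$ is $C2^{-i(M+1)}e^{-\lambda/4}|B|^{-1}$. This proves \eqref{oneball}.

Adding over all balls, the integral in \eqref{goal} is at most $C\sum_{i,l\ge0}2^{-i-l}\le C$.

\medskip

\emph{The lower bound.} Let $S$ be the supremum in \eqref{maineq}. It suffices to prove that $\sigma m(x)\le CS$ whenever $\sigma>0$ is rational, $x\in\Omega$ is a density point of $\{V>\sigma\}$, and $m(x)>0$. For small $\ve$ we have $V>\sigma$ on three quarters of $B=B_\ve(x)$.

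If $R\equiv\infty$, Lemma \ref{osc}(a) provides admissible functions that are arbitrarily large on half of $B$, so $S=\infty$. Otherwise $R(B)$ is finite and tends to $\infty$ as $\ve\to0$. Lemma \ref{most}, with $N=1$ and $\lambda$ a large constant, provides an admissible $v$ with $|v|^q\ge R(B)-C\ge t_0^q$ on half of $B$. Hence $S\ge c\sigma|B|e^{R(B)}$, and we let $\ve\to0$. \hfill$\square$

\section{Some applications}\label{sec:3}

We keep the normalization of Section \ref{sec:2}. For a ball $B$ of radius $1$ write
$$[f]_B:=\|f\|_{L^1(B)}+\|f\|_{L^p(\R^n\setminus B)}.$$

\begin{prop}\label{mbounds}
Let $x\in\Omega$.
\begin{itemize}
\item[(i)] If $B=B_1(x)$ and $|u_B|\le A[Du]_B$ for all $u\in C^\infty_c(\Omega)$, then $m_\Omega(x)\le C_A$.
\item[(ii)] If $|B_\rho(x)\setminus\Omega|\ge\kappa|B_\rho|$ with $\kappa>0$, then $m_\Omega(x)\le C_\kappa\rho^n$. In particular $m_\Omega\le C|\Omega|$.
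\item[(iii)] $m_\Omega(x)\ge c\dist(x,\partial\Omega)^n$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take $x=0$ and let $K_\rho(y)$ be the average of $K(\cdot-y)$ over $B_\rho$. Then $u_{B_\ve}-u_B=\int(K_\ve-K_1)\cdot f\,dy$ with $f=Du$. The function $K_1$ is bounded, and $K_\ve-K_1$ is bounded in $L^q(\R^n\setminus B)$ for $\ve\le\frac12$. So for some $A'$ depending on $A$,
$$|u_{B_\ve}|\le\int_B(|K_\ve|+A')|f|\,dy+A'\|f\|_{L^p(\R^n\setminus B)}.$$
We also have
$$|K_\ve(y)|\le|K(y)|\one_{\{|y|>\ve\}}+C\ve^{s-n}(1+|y|/\ve)^{s-n-1}.$$
Using H\"older's inequality and $(\xi+\eta)^q\le\xi^q+C\xi^{q-1}\eta+C\eta^q$, we get
$$R(B_\ve)\le\int_B(|K_\ve|+A')^qdy+(A')^q\le n\log\frac1\ve+C_A.$$

(ii) Scale to $\rho=1$. Since $u$ vanishes on $B\setminus\Omega$, we have $\kappa|u_B|\le(|u-u_B|)_B$. Now use Lemma \ref{osc}(e) and (i).

(iii) The function $m_\Omega(x)$ increases with $\Omega$. By scaling it is enough to know that $m_{B_1}(0)>0$. This follows from Lemma \ref{point}, applied to any fixed admissible $u$ with $u(0)\ne0$, with $t_0=|u(0)|$ and $\rho$ small.
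\end{proof}

\noindent\emph{Proof of Theorem \ref{poinc}.} Let $S$ be the supremum in the statement, and let $\Sigma$ be the supremum of $|\{|u|\ge1\}|$ over all admissible $u$. We shall show that
\begin{equation}\label{chain}
\|m\|_\infty\le\frac C{\lambda_1(\Omega)}\qquad\text{and}\qquad\frac1{\lambda_1(\Omega)}\le C\Sigma.
\end{equation}
This suffices. Indeed Theorem \ref{main} gives $\Sigma\le C\|m\|_\infty$. It also gives $S\le C\|m\|_\infty+C/\lambda_1(\Omega)$, because $\Phi(|u|^q)\le C|u|^p$ where $|u|\le1$. Finally $\Phi(\beta)\Sigma\le\sup_u\int_\Omega\Phi(\beta|u|^q)dx$ for every $\beta>0$.

For the first inequality in \eqref{chain} assume $\lambda_1(\Omega)>0$, and rescale so that $\|u\|_p\le\|Du\|_p$ on $C^\infty_c(\Omega)$. Suppose that $0\in\Omega$, and let $B=B_1$. By dilating and translating a bump function, fix $0\ne\eta\in C^\infty_c(\R^n\setminus\overline{B_2})$ with $\|D\eta\|_p\le\frac12\|\eta\|_p$. Given $u\in C^\infty_c(\Omega)$ and $f=Du$, write
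$$u=u_B+v_1+v_2,\qquad v_i:=K*f_i-(K*f_i)_B,\qquad f_1:=f\one_B,\quad f_2:=f-f_1.$$
On the support of $\eta$, the function $v_1$ and its derivatives up to order $n$ are bounded by $C\|f_1\|_1$. For $v_2$ use Lemma \ref{prod} with $\eta$ in place of $u$, together with Lemma \ref{osc}(a) and the bound $|\eta|^p+|D\eta|^p\le Cw_B$. In this way
$$\|\eta v_i\|_p+\|D(\eta v_i)\|_p\le C[f]_B,\qquad i=1,2.$$
The Poincar\'e inequality for $u\eta$ now gives $|u_B|\|\eta\|_p\le|u_B|\|D\eta\|_p+C[f]_B$. So $|u_B|\le C[f]_B$, and $m(0)\le C$ by Proposition \ref{mbounds}(i).

For the second inequality assume $\Sigma<\infty$. By scaling it suffices to show that $\Sigma\le|B_1|/2$ implies $\lambda_1(\Omega)\ge c$. Under this hypothesis Lemma \ref{osc}(a) gives $R(B_1(x))\le C$ for all $x\in\R^n$.

Given $\delta>0$, take $\eta\in C^\infty_c(\R^n)$ with $\eta=1$ on $B_1$ and $\|D\eta\|_p\le\delta$. One can use $J^{-1}\sum_{j=1}^J\eta_0(2^{-j}\cdot)$ for a fixed cut-off $\eta_0$ and large $J$. With $\eta_x:=\eta(\cdot-x)$ we have
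\begin{equation}\label{local}
|u_{B_1(x)}|\le C\|D(u\eta_x)\|_p,\qquad u\in C^\infty_c(\Omega).
\end{equation}
For $\ell\ge1$ split $u=u_0+u_1$ by a smooth Fourier cut-off, where $u_0$ has frequencies $|\xi|\le2/\ell$ and $u_1$ has frequencies $|\xi|\ge1/\ell$. Then
$$\|\nabla^ju_0\|_p\le C\ell^{-j}\|u\|_p\quad(0\le j\le n),\qquad\|u_1\|_{H^{s,p}}\le C_\ell\|Du\|_p,$$
where $H^{s,p}$ is the Bessel potential space on $\R^n$. Moreover
$$\|D(u\eta_x)\|_p\le\delta|u_0(x)|+C\|(u_0-u_0(x))\eta_x\|_{W^{n,p}}+C\|u_1\eta_x\|_{H^{s,p}}.$$
The localization inequality $\int_{\R^n}\|v\eta_x\|^p_{H^{s,p}}dx\le C_\eta\|v\|^p_{H^{s,p}}$ holds by Fubini's theorem for integer orders, hence for all orders by complex interpolation. Also, $x\mapsto u_{B_1(x)}$ differs from $u$ by at most $\|\nabla u_0\|_p+2\|u_1\|_p$ in $L^p$. Taking the $L^p$ norm of \eqref{local} in $x$, we obtain
$$\|u\|_p\le(C\delta+C_\eta\ell^{-1})\|u\|_p+C_{\eta,\ell}\|Du\|_p.$$
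Choosing $\delta$ small and then $\ell$ large proves $\lambda_1(\Omega)\ge c$. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{moser}.} The last claim follows from \eqref{hardy} and Theorem \ref{main}, since $\Phi(|u|^q)\le C|u|^n$ where $|u|\le1$, and $\Phi(|u|^q)$ is comparable to $e^{|u|^q}$ elsewhere.

Let $d\mu:=dx/m$ on $\Omega$. Let $T(E)$ be the supremum of $\mu\{u=1\}$ over all Lipschitz functions $0\le u\le1$ with compact support in $\Omega$ and $\int|\nabla u|^ndx\le E$. By mollification Theorem \ref{main} applies to such functions, after division by a constant multiple of $E^{1/n}$. It shows that $T(E)\le C_E$ for every $E$, and that $T(E)\le C\exp(-cE^{-q/n})\le CE$ for $E\le1$.

We claim that $T(E)\le CE$ for large $E$ as well. We cut $u$ in two along a sphere, as in the separator theorem of \cite{MTTV}. Let $\nu\ge|\nabla u|^ndx$ be an absolutely continuous measure with compact support and mass $E$. For a small constant $c_0$ choose $\rho$ with $\max_x\nu(B_\rho(x))=c_0E$, and let $B$ attain the maximum. Covering $2B$ by balls of radius $\rho$ gives $\nu(2B)\le E/2$.

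Divide $2B\setminus B$ into $N=\lceil E^{1/n}\rceil$ annuli of equal width. One of them has measure at most $E/N$. Let $e_1$ and $e_2$ be the masses inside and outside its middle sphere, so that $e_1+e_2=E$ and $e_i\ge c_0E$. Take radial cut-offs $\chi_1,\chi_2$, equal to $1$ respectively inside and outside this sphere, which decay linearly to $0$ within the annulus. With $\vartheta:=1-\frac1n$,
$$\int_\Omega|\nabla(u\chi_i)|^ndx\le e_i+C\Big(\frac EN+N^{n-1}\Big)\le e_i+C_2E^\vartheta=:E_i.$$
Hence $\mu\{u=1\}\le T(E_1)+T(E_2)$.

By strict concavity, $E_1^\vartheta+E_2^\vartheta\ge(1+c)E^\vartheta$. So for a suitable $C_3$ the function $\Psi(E):=E-C_3E^\vartheta$ satisfies $\Psi(E_1)+\Psi(E_2)\le\Psi(E)$. Fix $E_0$ so large that $\Psi\ge1$ on $[c_0E_0,\infty)$, and that $E_i\le(1-\frac{c_0}2)E$ for $E\ge E_0$. The inequality $T\le T(E_0)\Psi$ holds on $[c_0E_0,E_0]$, and by induction on all of $[c_0E_0,\infty)$. This proves the claim.

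Finally apply $T(E)\le CE$ to $\min\{1,(2^{-j}|u|-1)^+\}$, $j\in\mathbb Z$. We get
$$2^{jn}\mu\{|u|\ge2^{j+1}\}\le C\int_{\{2^j<|u|<2^{j+1}\}}|\nabla u|^ndx,$$
and summing over $j$ gives \eqref{hardy}. \hfill$\square$

\begin{rmk}\label{counter}
Let $n=4$, $p=2$ and $\Omega=\{(x',x'')\in\R^2\times\R^2:x''\ne0\}$. Let $B$ be a unit ball at distance $1$ from the plane $\{x''=0\}$. The averages of $K(\cdot-y)$ over $B$ and over a unit disc in this plane differ by a function of $y$ which is in $L^2(\R^4)$ and is bounded on $B$. By Proposition \ref{mbounds}(i) and scaling, $m_\Omega\le C|x''|^4$.

Now let $u_J:=x_4\zeta(x)\chi(J^{-1}\log|x''|)$. Here $\zeta\in C^\infty_c(\R^4)$ equals $1$ near $0$, and $\chi$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. As $J\to\infty$, $\|\Delta u_J\|_2$ stays bounded, while $\int_\Omega u_J^2m_\Omega^{-1}dx\to\infty$. So Theorem \ref{moser} does not extend to the Laplacian.
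\end{rmk}

\section{Open questions}\label{sec:4}

For sets of finite measure, Martinazzi \cite{mar} proves \eqref{adams} under the weaker constraint $\|\D u\|_{L^p(\Omega)}\le1$. This makes no difference for differential operators. In the non-local case our proofs use the norm on all of $\R^n$, and we do not know whether Theorems \ref{main} and \ref{poinc} remain true when $\A(\Omega)$, $m_\Omega$ and $\lambda_1(\Omega)$ are defined with the norm on $\Omega$.

\medskip

The inequality $\int_\Omega|u|^pm_\Omega^{-1}dx\le C\|\D u\|^p_{L^p(\R^n)}$ holds on all open sets for the gradient, and fails for the Laplacian in $\R^4$. Does it hold for $(-\Delta)^{\frac s2}$ whenever $s\le1$?

\medskip

Proposition \ref{mbounds} determines $m_\Omega$ up to a constant when the complement has positive density. For thin complements it would be useful to have an equally precise formula of Wiener type.

\appendix

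\section{Appendix}

\subsection{Oscillation of potentials}

\noindent\emph{Proof of Lemma \ref{osc}.} Let $c_B:=\int_{|z-x|>2\rho}K(x-z)\cdot f(z)\,dz$. For $y\in B$,
$$|v(y)-c_B|\le|K|*(|f|\one_{2B})(y)+C\rho\int_{|z-x|>2\rho}\frac{|f(z)|}{|z-x|^{n+1-s}}\,dz.$$
Take $\rho=1$. By H\"older's inequality the second term is bounded by the right-hand sides of (d) and (e). Since $b<1$, it is also bounded by $C\|f\|_{r,B}$.

The first term is estimated in $L^p(B)$ and $L^1(B)$ by Young's inequality, which gives (d) and (e). The Hardy-Littlewood-Sobolev inequality gives (c). By \cite[Theorem 2]{ada}, if $\|f\|_p\le1$, then $\exp(c\,(|K|*(|f|\one_{2B}))^q)$ has integral at most $C$ over $2B$. Here any $c>0$ is enough for us. So the first term has norm at most $CN^{1/q}\|f\|_p$ in $L^N(B)$, which is the first half of (a).

We have also shown that $v_B=c_B+O(\|f\|_p)$, and this implies the second inequality in (b). The integral appearing there is at most $(n\log\frac\tau\rho)^{1/q}\|f\|_p$. For the first inequality in (b), enlarge both balls to radius $\rho+\rho'+|x-x'|$, and compare the two enlarged balls by the first half of (a).

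Finally, splitting $\R^n$ into dyadic annuli around $B$,
$$\int_{\R^n}|v-v_B|^Nd\mu_B\le C^N\|f\|_p^N\sum_{j\ge0}2^{-jn}(N+j)^{N/q}\le\big(CN^{1/q}\|f\|_p\big)^N,$$
which is the second half of (a). \hfill$\square$

\subsection{A product rule}

\noindent\emph{Proof of Lemma \ref{prod}.} Let $f=Du$ and $I_\sigma h:=|\cdot|^{\sigma-n}*h$. We prove the pointwise bound
\begin{equation}\label{Hpoint}
|H|\le C\Big(I_b|f|\,I_{s-b}|k|+I_{s-b}|f|\,I_b|k|+I_b\big(I_b|f|\,I_{s-2b}|k|\big)\Big).
\end{equation}

Assume first that $\hat k\in C^\infty_c(\R^n\setminus\{0\})$. Let $u_j$ and $\psi_l$ be the Littlewood-Paley pieces of $u$ and $\psi$ at frequencies $2^j$ and $2^l$. Then $H=\sum_{j,l\in\mathbb Z}H_{jl}$, where
$$H_{jl}:=D(u_j\psi_l)-\psi_lDu_j-u_jD\psi_l.$$
Let $A_j$ denote convolution with $2^{jn}(1+2^j|y|)^{-n-s}$. For $h\ge0$ and $0<\sigma<n$ we have $\sum_j2^{-j\sigma}A_jh\le C_\sigma I_\sigma h$.

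The symbol $\mathfrak d$ of $D$ and the function $\hat K$ are smooth away from $0$ and homogeneous of degrees $s$ and $-s$. Let $l\le j-3$. On $\frac12\le|\xi|,|\eta|\le2$ the function
$$\mathfrak d(2^j\xi+2^l\eta)-\mathfrak d(2^j\xi)-\mathfrak d(2^l\eta)$$
and each of its derivatives are $O(2^{js}2^{-(j-l)b})$, because $b<\min\{1,s\}$. Viewing $H_{jl}$ as a bilinear Fourier multiplier applied to $(f,k)$ and estimating its kernel, we get
$$|H_{jl}|\le C\,2^{-jb}A_j|f|\;2^{-l(s-b)}A_l|k|.$$
These terms sum to the first term of \eqref{Hpoint}. Symmetrically, those with $j\le l-3$ sum to the second.

For $|j-l|\le2$ the products $\psi_lDu_j$ and $u_jD\psi_l$ obey the last displayed bound. The product $u_j\psi_l$ has frequencies $|\xi|\le C2^j$, and $|D\varphi|\le C_\varphi(1+|y|)^{-n-s}$ for every Schwartz function $\varphi$. Hence
$$|D(u_j\psi_l)|\le C2^{js}A_j|u_j\psi_l|\le C2^{-jb}A_j\big(2^{-jb}A_j|f|\;2^{-j(s-2b)}A_j|k|\big),$$
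and these terms sum to the third term of \eqref{Hpoint}.

Next we estimate the right-hand side of \eqref{Hpoint}. By the theorem of Stein and Weiss \cite{SW}, the operator $h\mapsto|y|^{-\beta}I_\sigma(|y|^\beta h)$ maps $L^a$ to $L^{a^*}$ if $a>1$ and $\frac n{a^*}=\frac na-\sigma>\beta\ge0$. By real interpolation it maps $L^{a,\ell}$ to $L^{a^*,\ell}$ for $1\le\ell\le\infty$. So for $\sigma\in\{b,s-b\}$,
$$\||y|^{-\beta}I_\sigma|f|\|_{L^{\frac n{s-\sigma},p}}\le C_\beta\||y|^{-\beta}f\|_p,$$
and for $0<\sigma<s$,
$$\|I_\sigma|k|\|_{L^{\frac n{s-\sigma},\infty}}\le C_\sigma\|k\|_{L^{p,\infty}}.$$
H\"older's inequality in Lorentz spaces \cite{one} now bounds the first two terms as required. It also bounds $|y|^{-\beta}I_b|f|\,I_{s-2b}|k|$ in $L^{r,p}$. One more application of the Stein-Weiss theorem, from $L^{r,p}$ to $L^p$, bounds the third term.

A general $k$ is the limit in $L^p$ of functions $k_i$ of the above kind. By Lemma \ref{osc}(a) there are constants $c_i$ with $K*k_i+c_i\to\psi$ in $L^1_{\mathrm{loc}}$. Adding a constant to $\psi$ does not change $H$, so the corresponding remainders converge to $H$ in the sense of distributions. The right-hand sides of \eqref{Hpoint} converge in $L^p$. Thus \eqref{Hpoint} holds for $k$, and the lemma follows. \hfill$\square$

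\begin{thebibliography}{99}
\small
\bibitem{ada} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988), 385--398.
\bibitem{BF} C. Bandle, M. Flucher, Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U=e^U$ and $\Delta U=U^{\frac{n+2}{n-2}}$, SIAM Rev. 38 (1996), 191--238.
\bibitem{BM} L. Battaglia, Gabriele Mancini, Remarks on the Moser-Trudinger inequality, Adv. Nonlinear Anal. 2 (2013), 389--425.
\bibitem{DR} F. Da Lio, T. Rivi\`ere, Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres, Anal. PDE 4 (2011), 149--190.
\bibitem{DS} F. Da Lio, A. Schikorra, $n/p$-harmonic maps: regularity for the sphere case, Adv. Calc. Var. 7 (2014), 1--26.
\bibitem{flu} M. Flucher, Extremal functions for the Trudinger-Moser inequality in 2 dimensions, Comment. Math. Helv. 67 (1992), 471--497.
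\bibitem{FM} L. Fontana, C. Morpurgo, Adams inequalities for Riesz subcritical potentials, Nonlinear Anal. 192 (2020), 111662.
\bibitem{GIS} L. Greco, T. Iwaniec, C. Sbordone, Inverting the $p$-harmonic operator, Manuscripta Math. 92 (1997), 249--258.
\bibitem{hyd} A. Hyder, Moser functions and fractional Moser-Trudinger type inequalities, arXiv:1510.06662.
\bibitem{IS} T. Iwaniec, C. Sbordone, Weak minima of variational integrals, J. Reine Angew. Math. 454 (1994), 143--161.
\bibitem{KS} D. Karmakar, K. Sandeep, Adams inequality on the hyperbolic space, J. Funct. Anal. 270 (2016), 1792--1817.
\bibitem{LW} P. L. Le, Z. Wei, The sharp Trudinger-Moser exponent in Sobolev-Slobodeckij spaces, arXiv:2611.30915.
\bibitem{MS} Gianni Mancini, K. Sandeep, Moser-Trudinger inequality on conformal discs, Commun. Contemp. Math. 12 (2010), 1055--1068.
\bibitem{MST} Gianni Mancini, K. Sandeep, C. Tintarev, Trudinger-Moser inequality in the hyperbolic space $\mathbb H^N$, Adv. Nonlinear Anal. 2 (2013), 309--324.
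\bibitem{mar} L. Martinazzi, Fractional Adams-Moser-Trudinger type inequalities, Nonlinear Anal. 127 (2015), 263--278.
\bibitem{MTTV} G. L. Miller, S.-H. Teng, W. Thurston, S. A. Vavasis, Separators for sphere-packings and nearest neighbor graphs, J. ACM 44 (1997), 1--29.
\bibitem{mos} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.
\bibitem{one} R. O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math. J. 30 (1963), 129--142.
\bibitem{ste} E. M. Stein, Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals, Princeton University Press, 1993.
\bibitem{SW} E. M. Stein, G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958), 503--514.
\end{thebibliography}

\end{document}
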